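\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{comment}[theorem]{Comment}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
\textbf{\Large A short proof of the functional moderate deviation principle
for triangular arrays}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip10pt

\begin{center}
\textbf{Abstract}
\end{center}

We give a short, self-contained proof of the theorem of Merlev\`ede and
Peligrad on functional moderate deviations for triangular arrays of
independent random variables. The variables are truncated once and are not
recentered. A single estimate for the maximum over a block of time then gives
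both the upper and the lower bound, directly in the uniform topology. The
probabilistic tools are the inequalities of Jensen, Markov and Doob. No
theorem of large deviation theory is used, and there is no separate proof of
exponential tightness.

\section{Introduction}

In the zone of moderate deviations, the trajectories of a random walk obey the
estimates that Schilder (1966) found for Brownian motion, even when the steps
have no exponential moment. For identically distributed steps we refer to
Arcones (2003-a), Hu and Lee (2003) and Borovkov and Mogulskii (2014).
Merlev\`ede and Peligrad (2008) treated triangular arrays under conditions of
Lindeberg type, and Logachov and Mogulskii (2023) studied inhomogeneous walks
under moment assumptions. The purpose of this note is to prove the main
theorem of Merlev\`ede and Peligrad, with the same hypotheses and the same
conclusion, from first principles.

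For each $n$, let $X_{n1},\dots ,X_{nk_n}$ be independent real random
variables with mean zero and finite variances, not all zero. Variables of
variance zero play no role and are discarded. Put $t_{n0}=0$ and
\[
s_n^2=\sum_{j=1}^{k_n}\EE X_{nj}^2,\qquad
t_{nj}=\frac1{s_n^2}\sum_{i=1}^{j}\EE X_{ni}^2,\qquad
W_n(t)=\frac1{s_n}\sum_{j\ge1:\,t_{nj}\le t}X_{nj}\quad(0\le t\le 1).
\]
The space $D[0,1]$ carries the uniform norm $\|\cdot\|$. Being a continuous
image of a finite-dimensional random vector, $W_n$ is Borel measurable for
this norm, and so are the other processes below. For $z\in D[0,1]$ let
\[
I(z)=\frac12\int_0^1 z'(t)^2\,dt
\]
if $z$ is absolutely continuous with $z(0)=0$, and $I(z)=\infty$ otherwise.
The level sets $\Phi_r=\{I\le r\}$ are compact (see Appendix). Throughout,
$(a_n)$ is a positive sequence tending to $0$, and $[x]$ is the integer part
of $x$.

\begin{definition}
Let $Z_n=\sqrt{a_n}\,W_n$. The sequence $(W_n)$ obeys the functional moderate
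deviation principle (MDP) with speed $a_n$ and rate $I$ when, for every closed
set $F$ and every open set $G$ of $D[0,1]$,
\begin{align}
\limsup_{n} a_n\log\PP(Z_n\in F)&\le-\inf_F I, \label{upper}\\
\liminf_{n} a_n\log\PP(Z_n\in G)&\ge-\inf_G I. \label{lower}
\end{align}
\end{definition}

The usual bounds for a Borel set follow by taking its closure and its
interior. The result to be proved is Theorem 3 in Merlev\`ede and Peligrad
(2008):

\begin{theorem}\label{main}
Suppose that, for all $\beta>0$ and $\epsilon>0$, as $n\to\infty$,
\begin{gather}
a_n\sum_{j=1}^{k_n}\EE\Big[\exp\Big(\frac{\beta|X_{nj}|}{\sqrt{a_n}s_n}\Big)
\one\big(\sqrt{a_n}s_n<|X_{nj}|<s_n/\sqrt{a_n}\big)\Big]\to0, \label{Hexp}\\
a_n\log\PP\Big(\max_{1\le j\le k_n}|X_{nj}|\ge s_n/\sqrt{a_n}\Big)\to-\infty,
\label{Hmax}\\
\frac1{s_n^2}\sum_{j=1}^{k_n}
\EE\big[X_{nj}^2\one(|X_{nj}|\ge\epsilon\sqrt{a_n}s_n)\big]\to0. \label{Hlind}
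\end{gather}
Then $(W_n)$ obeys the functional MDP with speed $a_n$ and rate $I$.
\end{theorem}

After one truncation, a Taylor expansion reduces the theorem to the following
criterion, which we also prove in full.

\begin{proposition}\label{crit}
For each $n$, let $Y_{n1},\dots ,Y_{nk_n}$ be independent real random
variables, let $0<t_{n1}<\dots<t_{nk_n}\le1$ be arbitrary nonrandom times, and
put $Z_n(t)=a_n\sum_{j:\,t_{nj}\le t}Y_{nj}$. Suppose that for every real
$\lambda$
\begin{equation}\label{L}
\sup_{0\le t\le1}\Big|a_n\log\EE e^{\lambda Z_n(t)/a_n}
-\frac{\lambda^2t}2\Big|\to0 .
\end{equation}
Then $(Z_n)$ satisfies (\ref{upper}) and (\ref{lower}).
\end{proposition}

The idea is to cut $[0,1]$ into $m$ equal blocks and to look at the
\emph{largest displacement} $M_i$ of $Z_n$ within the $i$-th block, instead of
its increment. The $M_i$ are independent, and Doob's inequality gives them the
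same Gaussian tail bound as the increments, with no loss in the exponent. The
one variable $\frac m2\sum_iM_i^2$ controls both the value of $I$ at the
polygon interpolating $Z_n$ and the distance from $Z_n$ to that polygon, so its
tail gives (\ref{upper}). The same application of Doob's inequality, under a
tilted measure, gives (\ref{lower}).

\begin{comment}
\rm The original proof splits each variable into three centered parts and
removes two of them by exponential equivalence. For the remaining part it
obtains a finite-dimensional MDP from Lemma 2.3 of Arcones (2003-a), the
theorem of Ellis (1984) and the contraction principle. It then proves
exponential equicontinuity with the inequalities of Kolmogorov and Prokhorov,
and concludes by Theorem 3.2 of Arcones (2003-b). None of these results is
invoked here.
\end{comment}

\begin{comment}
\rm We claim no novelty for the statement of Proposition \ref{crit}. Puhalskii
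(1994) has criteria of this kind for general semimartingales. They rest on
exponential tightness and on a large deviation analogue of Prokhorov's theorem;
see also Liptser and Pukhalskii (1992). For additive processes, K\"uhn and
Schilling (2014) combine exponential tightness, an infinite-dimensional
G\"artner--Ellis theorem and an identification of the rate. Borovkov and
Borovkov (2026) multiply one-dimensional estimates over blocks to get a local
principle, under a separate hypothesis on the oscillations.

The closest argument to ours is the proof of Schilder's theorem in Freidlin and
Wentzell (1998, Chapter 3), from which we take the comparison with a polygon
lying in a level set. There the energy of the polygon and the error of
approximation are estimated separately, using the Gaussian law; here the block
maxima do both jobs. The tilting is due to Cram\'er (1938), and its control
through the limit of Laplace transforms to G\"artner (1977) and Ellis (1984).
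Maximal bounds by means of positive martingales go back to Ville (1939).
\end{comment}

\section{Applications}

When exponential moments exist, (\ref{L}) can be checked without truncation. We
illustrate this on two applications due to Merlev\`ede and Peligrad (2008,
Sections 2.1 and 2.2). They are not used in Section \ref{proofs}.

\subsection{Linear processes}

Let $X_{nj}=c_{nj}\xi_j$, where the $\xi_j$ are i.i.d., centered, of variance
$\sigma^2>0$, with a Laplace transform finite near $0$. Assume that
$\max_j|c_{nj}|=o(\sqrt{a_n}s_n)$ and take $Y_{nj}=X_{nj}/(\sqrt{a_n}s_n)$.
Since $\log\EE e^{\theta\xi_1}\sim\sigma^2\theta^2/2$ as $\theta\to0$, we have,
uniformly in $j$,
\[
a_n\log\EE e^{\lambda Y_{nj}}=(\lambda^2/2+o(1))(t_{nj}-t_{n,j-1})
\quad\text{and}\quad t_{nj}-t_{n,j-1}\to0 .
\]
Summing over $j$ gives (\ref{L}), hence the functional MDP for $W_n$.

\subsection{Kernel estimators of a density}

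Let the $\xi_j$ now be i.i.d.\ with a bounded density $f$, continuous and
positive at $x$. Let $\int K=1$ and $\int|K|^k\le k!\,C^k$ for all $k\ge1$, and
let the bandwidths satisfy $b_n\to0$ and $na_nb_n\to\infty$. Put
$v=f(x)\int K^2$, and let $\zeta_{nj}$ be $K((x-\xi_j)/b_n)$ minus its mean.
Then $\EE\zeta_{nj}^2\sim vb_n$ by dominated convergence, and
$\EE|\zeta_{nj}|^k\le k!\,(2C)^kb_n\sup f$. For
$Y_{nj}=\zeta_{nj}/\sqrt{vna_nb_n}$ the exponential series therefore gives
\[
\EE e^{\lambda Y_{nj}}=1+\frac{\lambda^2/2+o(1)}{na_n}.
\]
So (\ref{L}) holds with $t_{nj}=j/n$, and
$(vnb_n)^{-1/2}\sum_{j\le nt}\zeta_{nj}$ obeys the functional MDP.

\section{Proofs}\label{proofs}

We drop the index $n$ from $a_n$, $t_{nj}$ and $Y_{nj}$, and take $n$ large; in
particular $a<1$. The symbol $o(1)$ denotes a nonrandom quantity that tends to
$0$ as $n\to\infty$, uniformly in $t$, when the other parameters are fixed.

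\subsection{Proof of Theorem \ref{main}}

Put
\[
U_j=\frac{X_{nj}}{\sqrt a\,s_n},\qquad Y_j=U_j\one(|U_j|<1/a),\qquad
Z_n(t)=a\sum_{j:\,t_j\le t}Y_j .
\]
By (\ref{Hmax}), for every $R$ we have
$\PP(Z_n\ne\sqrt a\,W_n)\le e^{-R/a}$ for large $n$. So (\ref{upper}) and
(\ref{lower}) pass from this $Z_n$ to $\sqrt a\,W_n$, and by Proposition
\ref{crit} it suffices to check (\ref{L}). Fix $\lambda\ne0$.

Note that $a\EE U_j^2=t_j-t_{j-1}$, and that these numbers add up to $1$. Let
$g(u)=\min(u^2,|u|^3)$. Since
$g(u)\le\epsilon u^2+u^2\one(|u|\ge\epsilon)$ for all $\epsilon>0$, condition
(\ref{Hlind}) gives
\begin{equation}\label{g}
a\sum_j\EE g(U_j)\to0 .
\end{equation}
As $u^2\le1+g(u)$, it follows that $\max_j(t_j-t_{j-1})\to0$. Next,
\[
\Big|e^{\lambda Y_j}-1-\lambda U_j-\frac{\lambda^2U_j^2}2\Big|
\le e^{|\lambda|}g(U_j)+e^{|\lambda U_j|}\one(1<|U_j|<1/a).
\]
Indeed, if $|U_j|\le1$, then $Y_j=U_j$ and we use the exponential series. If
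$|U_j|>1$, the first term on the right bounds
$|\lambda U_j|+\lambda^2U_j^2/2$ and the second bounds $|e^{\lambda Y_j}-1|$.
Write $v_j=\lambda^2\EE U_j^2/2$. Taking expectations and using $\EE U_j=0$,
(\ref{g}) and (\ref{Hexp}), we get
\begin{equation}\label{taylor}
a\sum_j\big|\EE e^{\lambda Y_j}-(1+v_j)\big|\to0 .
\end{equation}

It remains to take logarithms. We have
$|\EE Y_j|=|\EE(U_j-Y_j)|\le a\EE U_j^2\le1$, so
$\EE e^{\lambda Y_j}\ge e^{-|\lambda|}$ by Jensen's inequality. The logarithm
is Lipschitz on $[e^{-|\lambda|},\infty)$, hence (\ref{taylor}) gives
$a\sum_j|\log\EE e^{\lambda Y_j}-\log(1+v_j)|\to0$. For $x\ge0$ the function
$\varphi(x)=x-\log(1+x)$ is convex and lies between $0$ and $\min(x,x^2)$. By
Jensen's inequality again,
\[
0\le v_j-\log(1+v_j)\le\EE\varphi(\lambda^2U_j^2/2)
\le(\lambda^2+\lambda^4)\EE g(U_j).
\]
In view of (\ref{g}) and $\max_j(t_j-t_{j-1})\to0$, we conclude that
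\[
a\log\EE e^{\lambda Z_n(t)/a}=a\sum_{j:\,t_j\le t}\log\EE e^{\lambda Y_j}
=a\sum_{j:\,t_j\le t}v_j+o(1)=\frac{\lambda^2t}2+o(1),
\]
which is (\ref{L}). \hfill$\square$

\subsection{Proof of Proposition \ref{crit}}

Given an integer $m\ge1$, define for $1\le i\le m$, $0\le t\le1/m$ and real $h$
\[
V_i(t)=Z_n\Big(\frac{i-1}m+t\Big)-Z_n\Big(\frac{i-1}m\Big),\qquad
M_i(h)=\sup_{0\le t\le1/m}|V_i(t)-ht| .
\]
The processes $V_1,\dots ,V_m$ are independent, because they involve disjoint
sets of the $Y_j$.

\begin{lemma}\label{block}
For fixed $m$, $i$, $h$ and $x>0$,
\begin{align}
a\log\PP(M_i(0)\ge x)&\le-\frac{mx^2}2+o(1), \label{bup}\\
a\log\PP(M_i(h)<x)&\ge-\frac{h^2}{2m}-|h|x+o(1). \label{blow}
\end{align}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{block}.} Let
$L_t(\lambda)=\EE e^{\lambda V_i(t)/a}$. By independence and (\ref{L}),
$a\log L_t(\lambda)=\lambda^2t/2+o(1)$. Define a probability $\QQ$ by
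\[
\frac{d\QQ}{d\PP}=\frac{e^{hV_i(1/m)/a}}{L_{1/m}(h)} .
\]
This density is a product of functions of the individual $Y_j$. So the $Y_j$
remain independent under $\QQ$, and the $\QQ$-mean of $e^{\lambda V_i(t)/a}$ is
$L_t(h+\lambda)/L_t(h)$. Therefore
\[
N_\lambda(t)=e^{\lambda V_i(t)/a}\,\frac{L_t(h)}{L_t(h+\lambda)}
\]
is a positive $\QQ$-martingale that starts at $1$ and moves only at finitely
many nonrandom times. Moreover
\[
a\log N_\lambda(t)=\lambda\big(V_i(t)-ht\big)-\frac{\lambda^2t}2+o(1).
\]
If $M_i(h)\ge x$, then for one of the two values $\lambda=\pm mx$ the supremum
of this expression over $t\le1/m$ is at least $mx^2/2+o(1)$. Doob's inequality
(Lemma \ref{doob}) gives
\[
\QQ(M_i(h)\ge x)\le2\exp\Big(-\frac{mx^2/2+o(1)}a\Big).
\]
For $h=0$ we have $\QQ=\PP$, and this is (\ref{bup}). For any $h$ it shows that
$\QQ(M_i(h)<x)\to1$. On the event $\{M_i(h)<x\}$,
\[
a\log\frac{d\QQ}{d\PP}=hV_i(1/m)-\frac{h^2}{2m}+o(1)
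\le\frac{h^2}{2m}+|h|x+o(1),
\]
and (\ref{blow}) follows. \hfill$\square$

\medskip
Below, the \emph{polygon} of a path is its linear interpolation at the points
$0,1/m,\dots ,1$.

\medskip
\noindent\textbf{Proof of (\ref{upper}).} We may assume that $F$ is nonempty
and $\inf_FI>0$. Let $0<r<\inf_FI$. The compact set $\Phi_r$ is at positive
distance from $F$; fix $m$ such that $2\sqrt{2r/m}$ is smaller than this
distance. Put $T_i=mM_i(0)^2/2$. If $\sum_iT_i\le r$, the polygon $p$ of $Z_n$
satisfies
\[
I(p)=\frac m2\sum_{i=1}^mV_i(1/m)^2\le r,\qquad
\|Z_n-p\|\le2\max_iM_i(0)\le2\sqrt{2r/m},
\]
and so $Z_n\notin F$. Thus $Z_n\in F$ implies $\sum_iT_i>r$.

Fix $\eta>0$ and round $T_i$ down to $T_i'=\eta[\min(T_i,r)/\eta]$. This
variable takes its values in a finite set that does not depend on $n$. For each
such value $y$ we have $\PP(T_i'=y)\le\PP(T_i\ge y)\le e^{(-y+o(1))/a}$, by
(\ref{bup}) if $y>0$ and trivially if $y=0$. Hence
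$\EE e^{T_i'/a}\le e^{o(1)/a}$. Since $\sum_iT_i>r$ implies
$\sum_iT_i'\ge r-m\eta$, Markov's inequality and independence give
\[
a\log\PP(Z_n\in F)\le-r+m\eta+o(1).
\]
Let $n\to\infty$, then $\eta\to0$, and finally $r\uparrow\inf_FI$.

\medskip
\noindent\textbf{Proof of (\ref{lower}).} Let $z\in G$ with $I(z)<\infty$. As
$z$ is continuous, we can fix $m$ such that its polygon $p$ lies in $G$. If
$h_1,\dots ,h_m$ are the slopes of $p$, then $\sum_ih_i^2/(2m)\le I(z)$ by the
Cauchy--Schwarz inequality. When $M_i(h_i)<x$ for all $i$, we have
$\|Z_n-p\|<mx$, and so $Z_n\in G$ provided $x$ is small enough. By independence
and (\ref{blow}),
\[
a\log\PP(Z_n\in G)\ge\sum_{i=1}^ma\log\PP(M_i(h_i)<x)
\ge-I(z)-x\sum_{i=1}^m|h_i|+o(1).
\]
Let $n\to\infty$, then $x\to0$, and optimize over $z$. \hfill$\square$

\section{Appendix}

For completeness we prove the two textbook facts used above. The first is the
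maximal inequality of Ville and Doob.

\begin{lemma}\label{doob}
If $N_0=1,N_1,\dots ,N_k$ is a nonnegative martingale, then
$\PP(\max_jN_j\ge c)\le1/c$ for every $c>0$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{doob}.} Let $\tau$ be the first $j$ with
$N_j\ge c$, or $k$ if there is none. Then
$1=\EE N_\tau\ge c\,\PP(\max_jN_j\ge c)$. \hfill$\square$

\begin{lemma}\label{compact}
For $0\le r<\infty$, the set $\Phi_r$ is compact for the uniform norm.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{compact}.} Let $z_k\in\Phi_r$. Along a
subsequence, $z_k'$ converges weakly in $L^2[0,1]$ to some $w$ with
$\int_0^1w^2\le2r$. Then $z_k(t)\to z(t)=\int_0^tw$ for each $t$, and
$z\in\Phi_r$. The convergence is uniform because
$|z_k(t)-z_k(s)|\le\sqrt{2r|t-s|}$. \hfill$\square$

\end{document}
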